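\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\roman*)$, ref=$(\roman*)$}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}

\title{There are uncountably many units in the Habiro ring}
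\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Habiro conjectured that the only units of the cyclotomic completion of~$\Z[q]$ are the elements~$\pm q^k$.
  We disprove this conjecture and show that the group of units is isomorphic to ${\{\pm 1\} \times \Z^{\N}}$.
  Up to finite index, we determine the values that units can take at finitely many roots of unity, together with their Taylor expansions to a given order at one of them.
  We also find a reciprocity constraint that relates the derivatives of a unit at different roots of unity.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

The \emph{Habiro ring} is the inverse limit
\begin{displaymath}
  \cH \coloneqq \varprojlim_n \Z[q] \big/ \big( (1 - q)(1 - q^2) \cdots (1 - q^n) \big).
\end{displaymath}
An element of~$\cH$ has a value and a Taylor expansion at every root of unity, and it is determined by its expansion at~$1$ \cite[Section~4]{Hab04}.
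The ring contains Kontsevich's series ${\sum_{n \ge 0} (1 - q) \cdots (1 - q^n)}$, studied in~\cite{Zag01}, and the unified Witten--Reshetikhin--Turaev invariant of every integral homology sphere~\cite{Hab08}.
Manin proposed it as a ring of analytic functions over the field with one element~\cite{Man10}.
More recently, Garoufalidis, Scholze, Wheeler and Zagier have extended it to number fields~\cite{GSWZ24}.

The element~$q$ is invertible in~$\cH$.
Habiro conjectured in \cite[Section~7.1]{Hab04} that
\begin{equation}
  \label{eq:conjecture}
  \cH^{\times} = \{ \pm q^k \colon k \in \Z \}.
\end{equation}
A unit of~$\cH$ has to take an algebraic unit as its value at every root of unity, and these values are tied together by infinitely many congruences.
We show that there is nevertheless a large supply of units.
Write~$\Z^{\N}$ for the direct product of countably infinitely many copies of~$\Z$.

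\begin{maintheorem}
  The group~$\cH^{\times}$ is isomorphic to ${\{\pm 1\} \times \Z^{\N}}$, so the conjecture~\eqref{eq:conjecture} is false.
  For example, there is a unit of~$\cH$ whose value at~$\exp(2 \pi i / 5)$ is~$\frac{\sqrt{5} - 3}{2}$.
\end{maintheorem}

Our units are limits of rational functions of the form ${q^k \prod_a (1 - q^a)^{\nu_a}}$.
For suitable exponents, such a function is a unit at the roots of unity whose order is coprime to every~$a$ that occurs.
Its Taylor expansions at these roots depend only on the moments~$\sum \nu_a a^j$, taken over residue classes.
A finite difference identity lets us remove the multiples of a new prime number from the support of~$\nu$ while keeping the relevant moments (Lemma~\ref{l:moments}).
We do this for each prime number in turn.

\subsection{The group of units}
\label{ss:group}
The substitution ${q \mapsto q^{-1}}$ induces an involution ${u \mapsto \overline{u}}$ of~$\cH$.
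Put
\begin{displaymath}
  U \coloneqq \{ u \in \cH^{\times} \colon u(1) = 1, \ \overline{u} = u \}.
\end{displaymath}

\begin{theoalph}
  \label{t:structure}
  The group~$\cH^{\times}$ is the direct product of ${\{ \pm q^k \colon k \in \Z \}}$ and~$U$, and~$U$ is isomorphic to~$\Z^{\N}$.
\end{theoalph}

\subsection{Values and Taylor expansions of units}
\label{ss:values}
Write~$\Phi_d$ for the $d$th cyclotomic polynomial.
A \emph{cyclotomic product} is a nonconstant product of cyclotomic polynomials, with repetitions allowed.
For such a polynomial~$f$, the ring ${B_f \coloneqq \Z[q]/(f)}$ is a quotient of~$\cH$ and inherits its involution.
Let~$B_f^+$ be the group of units of~$B_f$ fixed by the involution.
It contains the image of~$U$.

\begin{theoalph}
  \label{t:finite-index}
  Let~$f$ be a cyclotomic product with at most one repeated irreducible factor.
  Then the image of~$U$ has finite index in~$B_f^+$.
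\end{theoalph}

We single out the cases of values and of expansions at~$1$.

\begin{coro}
  \label{c:values}
  The following properties hold.
  \begin{enumerate}
  \item
    For every ${d \ge 1}$, the image of~$\cH^{\times}$ has finite index in the group of units of ${\Z[q]/(q^d - 1)}$, and also in that of~$\Z[\exp(2 \pi i / d)]$.
  \item
    For every ${k \ge 1}$ there is an integer ${M \ge 1}$ such that for all integers $c_1$, \ldots, $c_k$, some~$u$ in~$U$ satisfies
    \begin{displaymath}
      u(e^h) \equiv \exp \big( M (c_1 h^2 + c_2 h^4 + \cdots + c_k h^{2k}) \big) \mod h^{2k + 1}.
    \end{displaymath}
  \end{enumerate}
\end{coro}

At a root of unity of prime order there is a more precise statement, see Corollary~\ref{c:prime-order}.

\subsection{A reciprocity constraint}
\label{ss:reciprocity}
The hypothesis on~$f$ in Theorem~\ref{t:finite-index} is only used to handle first derivatives.
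These are subject to an arithmetic constraint, which we describe in one case.
For a unit~$u$ and a root of unity~$\xi$, put ${\partial u(\xi) \coloneqq \xi u'(\xi) / u(\xi)}$, and let
\begin{equation}
  \label{eq:defect}
  \kappa(u) \coloneqq \sum_{\eta^5 = 1} \partial u(i \eta) - 5 \, \partial u(i).
\end{equation}
For every prime number ${p \neq 2, 5}$, the imaginary part of~$(2 + i)^{p^2 - 1}$ is divisible by~$p$.
We call~$p$ \emph{non-Wieferich} if this imaginary part is not divisible by~$p^2$.
For instance, $3$ is non-Wieferich because ${(2 + i)^8 = -527 - 336 i}$.

\begin{theoalph}
  \label{t:reciprocity}
  For every~$u$ in~$\cH^{\times}$, the number~$\kappa(u)$ is in~$i \Z$ and is divisible by every non-Wieferich prime.
  If there are infinitely many such primes, then~$\kappa$ vanishes on~$\cH^{\times}$, and for ${f = (\Phi_4 \Phi_{20})^2}$ the image of~$U$ has infinite index in~$B_f^+$.
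\end{theoalph}

One expects infinitely many non-Wieferich primes, but we do not prove this.
For the classical Wieferich congruence, the corresponding statement follows from the $abc$ conjecture~\cite{Sil88}.
No other result of this paper depends on an unproved hypothesis.

Our results do not describe all the elements of~$U$ explicitly.
In particular, we leave the following question open.

\begin{question}
  Is the value of a unit of~$\cH$ at a root of unity always a cyclotomic unit?
\end{question}

\subsection{Notes and references}
\label{ss:notes}
Along with his conjecture, Habiro observed that its analogue fails for some completions of~$\Z[q]$ that use only part of the roots of unity \cite[Section~7.1]{Hab04}.
For odd ${m \ge 3}$, the polynomial ${1 - q + \cdots + q^{m - 1}}$ becomes invertible if one completes only at the roots of unity of order coprime to~$2m$.
It does not become invertible in~$\cH$, since it vanishes at a root of unity.
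We are not aware of an earlier counterexample to~\eqref{eq:conjecture}.

The rational functions used below are familiar from the theory of integral group rings.
Up to powers of~$q$, their images in ${\Z[q]/(q^N - 1)}$ are among Hoechsmann's constructible units, which are likewise parametrized by the square of an augmentation ideal~\cite{Hoe92}.
Bass proved that units of cyclotomic type generate a subgroup of finite index in the unit group of this ring~\cite{Bas66}, and Lemma~\ref{l:L-values}\ref{i:L0} is a form of his result.
The link between logarithmic derivatives of cyclotomic units and special values of $L$-functions goes back to Kummer, see~\cite{Was97}.
What we add is a way of lifting these units to all roots of unity and to all orders at once.

\subsection{Organization}
\label{ss:organization}
Section~\ref{s:construction} contains the construction of units.
It is elementary and already disproves~\eqref{eq:conjecture}.
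In Section~\ref{s:finite-index} we compute the span of the logarithms of these units and deduce Theorem~\ref{t:finite-index} and Corollary~\ref{c:values}.
Theorem~\ref{t:structure}, the Main Theorem and Theorem~\ref{t:reciprocity} are proved in Section~\ref{s:proofs}.

\section{Lifting cyclotomic units}
\label{s:construction}

For ${n \ge 2}$, put
\begin{displaymath}
  R_n \coloneqq \Z[q] \big/ \big( (q^{n!} - 1)^n \big).
\end{displaymath}
When~$n$ is fixed, we write ${N \coloneqq n!}$ and let~$\mu_N$ be the group of $N$th roots of unity in~$\C$.
The polynomial ${(q^N - 1)^n}$ is a multiple of ${\prod_{t = 1}^n (1 - q^t)}$ and a divisor of ${\prod_{t = 1}^{nN} (1 - q^t)}$.
Hence
\begin{displaymath}
  \cH = \varprojlim_n R_n
  \quad \text{and} \quad
  \cH^{\times} = \varprojlim_n R_n^{\times}.
\end{displaymath}
The ring~$R_n$ is a free $\Z$-module of finite rank.
An element~$u$ of ${R_n \otimes \Q}$ is determined by the series~$u(\zeta e^h)$ modulo~$h^n$, for~$\zeta$ in~$\mu_N$.

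Let~$\Lambda_n$ be the ring of finite formal sums ${\nu = \sum_a \nu_a [a]}$ with integer coefficients, where~$a$ runs through the positive integers coprime to~$N$ and ${[a][b] = [ab]}$.
Let~$I_n$ be the ideal defined by ${\sum_a \nu_a = 0}$.
As an additive group, $I_n^2$ is generated by the elements
\begin{equation}
  \label{eq:generators}
  ([a] - [1])([b] - [1]) = [ab] - [a] - [b] + [1].
\end{equation}
For odd ${a \ge 1}$ and for~$\nu$ in~$\Lambda_n$, put
\begin{displaymath}
  \{ a \} \coloneqq q^{\frac{1 - a}{2}} \, \frac{q^a - 1}{q - 1}
  \quad \text{and} \quad
  \theta(\nu) \coloneqq \prod_a \{ a \}^{\nu_a}.
\end{displaymath}
The Laurent polynomial~$\{ a \}$ is invariant under ${q \mapsto q^{-1}}$ and takes the value~$a$ at~$1$.
If~$a$ is coprime to~$N$, then it has no zero in~$\mu_N$.
So~$\theta(\nu)$ defines a unit of ${R_n \otimes \Q}$ fixed by the involution.
By~\eqref{eq:generators}, its value at~$1$ is equal to~$1$ whenever~$\nu$ is in~$I_n^2$.

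\begin{proposition}
  \label{p:lifting}
  For every ${n \ge 2}$ and every~$\nu$ in~$I_n^2$, there is an element of~$U$ whose image in~$R_n$ is~$\theta(\nu)$.
\end{proposition}

We prove this after three lemmas.

\begin{lemma}
  \label{l:unit}
  For every~$\nu$ in~$I_n^2$, the element~$\theta(\nu)$ belongs to~$R_n^{\times}$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:generators} it is enough to treat ${w \coloneqq \{ ab \} \{ a \}^{-1} \{ b \}^{-1}}$, with~$a$ and~$b$ coprime to~$N$.
  Since~$R_n$ is free over~$\Z$, it is enough to show that~$w$ is a unit of ${R_n \otimes \Z_{(p)}}$ for each prime number~$p$.

  Let~$c$ be one of~$a$, $b$ and~$ab$.
  Modulo a maximal ideal of ${R_n \otimes \Z_{(p)}}$, the element~$q$ becomes a root of unity~$z$ of order dividing~$N$ in a field of characteristic~$p$.
  If ${z \neq 1}$, then ${z^c \neq 1}$ and the image of~$\{ c \}$ is nonzero.
  If ${z = 1}$, then the image of~$\{ c \}$ is~$c$.
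  This settles the case where~$p$ does not divide~$ab$.

  Suppose that~$p$ divides~$ab$.
  Then ${p > n}$, and~$N$ is invertible in~$\Z_{(p)}$.
  The Chinese remainder theorem gives
  \begin{displaymath}
    R_n \otimes \Z_{(p)}
    =
    \Z_{(p)}[q] \big/ \big( (q - 1)^n \big)
    \times
    \Z_{(p)}[q] \big/ \big( (1 + q + \cdots + q^{N - 1})^n \big).
  \end{displaymath}
  No maximal ideal of the second factor contains ${q - 1}$, so~$\{ c \}$ is a unit there.
  In the first factor tensored with~$\Q$, we have
  \begin{displaymath}
    \frac{\{ c \}}{c}
    =
    q^{\frac{1 - c}{2}} \sum_{t = 0}^{n - 1} \frac{1}{t + 1} \binom{c - 1}{t} (q - 1)^t.
  \end{displaymath}
  The coefficients are in~$\Z_{(p)}$ because ${p > n}$, and the constant coefficient is~$1$.
  So~$\{ c \} / c$ is a unit of the first factor.
  Dividing each~$\{ c \}$ by~$c$ does not change~$w$, and the lemma follows.
\end{proof}

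Put ${G_n \coloneqq (\Z / N\Z)^{\times}}$ and consider the ring homomorphism
\begin{displaymath}
  M_n \colon \Lambda_n \to \Z[G_n]^n,
  \qquad
  M_n([a]) \coloneqq \big( a^j \, [a \bmod N] \big)_{j = 0}^{n - 1}.
\end{displaymath}
Thus~$M_n(\nu)$ records the moments of~$\nu$ of order less than~$n$ on each residue class modulo~$N$.
For a root of unity~$\xi$, put
\begin{displaymath}
  E_{\xi}(h)
  \coloneqq
  \begin{cases}
    e^{-h/2} \, \dfrac{1 - \xi e^h}{1 - \xi} & \text{if } \xi \neq 1; \\[2ex]
    e^{-h/2} \, \dfrac{e^h - 1}{h} & \text{if } \xi = 1,
  \end{cases}
\end{displaymath}
and define the numbers~$L_j(\xi)$ by
\begin{equation}
  \label{eq:Lj}
  \log E_{\xi}(h) = \sum_{j \ge 1} L_j(\xi) \frac{h^j}{j!}.
\end{equation}

\begin{lemma}
  \label{l:expansion}
  For every~$\nu$ in~$I_n^2$ and every~$\zeta$ in~$\mu_N$, we have
  \begin{equation}
    \label{eq:expansion}
    \theta(\nu)(\zeta e^h)
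    =
    \theta(\nu)(\zeta) \exp \Bigg( \sum_{j \ge 1} \frac{h^j}{j!} \sum_a \nu_a a^j L_j(\zeta^a) \Bigg).
  \end{equation}
  The element~$\theta(\nu)$ of~$R_n$ depends only on~$M_n(\nu)$.
\end{lemma}

\begin{proof}
  For~$a$ coprime to~$N$, we have ${\zeta^a = 1}$ if and only if ${\zeta = 1}$.
  In both cases the definitions give
  \begin{displaymath}
    \{ a \}(\zeta e^h) = \{ a \}(\zeta) \, \frac{E_{\zeta^a}(a h)}{E_{\zeta}(h)}.
  \end{displaymath}
  Since ${\sum_a \nu_a = 0}$, this implies~\eqref{eq:expansion}.
  Modulo~$h^n$, the exponential in~\eqref{eq:expansion} depends only on~$M_n(\nu)$.
  The value~$\theta(\nu)(1)$ is~$1$, and for ${\zeta \neq 1}$ we have
  \begin{equation}
    \label{eq:value}
    \theta(\nu)(\zeta) = \zeta^{- \frac{1}{2} \sum_a \nu_a a} \prod_a (1 - \zeta^a)^{\nu_a}.
  \end{equation}
  Here~$\sum_a \nu_a a$ is an even integer, and it is determined by~$M_n(\nu)$ because ${n \ge 2}$.
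  So these values also depend only on~$M_n(\nu)$.
\end{proof}

Note that~$\Lambda_{n + 1}$ is a subring of~$\Lambda_n$.

\begin{lemma}
  \label{l:moments}
  For every ${n \ge 2}$, we have ${M_n(I_{n + 1}^2) = M_n(I_n^2)}$.
\end{lemma}

\begin{proof}
  If ${n + 1}$ is not a prime number, then ${\Lambda_{n + 1} = \Lambda_n}$ and there is nothing to prove.
  Suppose that ${p \coloneqq n + 1}$ is prime, and let~$a$ be a positive multiple of~$p$ that is coprime to~$N$.
  Since~$p$ does not divide~$N$, none of the integers
  \begin{displaymath}
    a + N, \ a + 2N, \ \ldots, \ a + nN
  \end{displaymath}
  is divisible by~$p$.
  They are all congruent to~$a$ modulo~$N$, so they are coprime to~$(n + 1)!$.
  The $n$th finite difference of a polynomial of degree less than~$n$ is zero, and therefore
  \begin{displaymath}
    M_n([a]) = \sum_{t = 1}^n (-1)^{t - 1} \binom{n}{t} M_n([a + tN]).
  \end{displaymath}
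  This shows that ${M_n(\Lambda_{n + 1}) = M_n(\Lambda_n)}$.
  The sum of the coefficients of~$\nu$ is determined by~$M_n(\nu)$, so ${M_n(I_{n + 1}) = M_n(I_n)}$.
  As~$M_n$ is a ring homomorphism, the same equality holds for the squares.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lifting}]
  Put ${\nu^{(n)} \coloneqq \nu}$.
  Using Lemma~\ref{l:moments}, choose inductively for each ${m \ge n}$ an element~$\nu^{(m + 1)}$ of~$I_{m + 1}^2$ with ${M_m(\nu^{(m + 1)}) = M_m(\nu^{(m)})}$.
  By Lemma~\ref{l:unit}, $\theta(\nu^{(m)})$ is a unit of~$R_m$.
  By Lemma~\ref{l:expansion}, it is the image of the unit~$\theta(\nu^{(m + 1)})$ of~$R_{m + 1}$.
  So these units define an element of~$\cH^{\times}$.
  Each of them is fixed by the involution and takes the value~$1$ at~$1$, so this element is in~$U$.
\end{proof}

\begin{coro}
  \label{c:example}
  Some element of~$U$ takes the value~$\frac{\sqrt{5} - 3}{2}$ at~$\exp(2 \pi i / 5)$.
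\end{coro}

\begin{proof}
  Apply Proposition~\ref{p:lifting} with ${n = 5}$ and ${\nu = ([7] - [1])^2}$, so that ${\theta(\nu) = \{ 49 \} \{ 7 \}^{-2}}$.
  The value of~$\{ a \}$ at~$\exp(2 \pi i / 5)$ is ${\sin(a \pi / 5) / \sin(\pi / 5)}$.
  It equals~$-1$ for ${a = 49}$ and~$- \frac{1 + \sqrt{5}}{2}$ for ${a = 7}$.
\end{proof}

\begin{coro}
  \label{c:prime-order}
  Let~$\zeta$ be a root of unity of odd prime order~$p$.
  Every cyclotomic unit of~$\Z[\zeta]$ congruent to~$\pm 1$ modulo ${1 - \zeta}$ is the value at~$\zeta$ of a unit of~$\cH$.
  If ${\Q(\zeta + \zeta^{-1})}$ has class number one, then the values at~$\zeta$ of the units of~$\cH$ are exactly the units of~$\Z[\zeta]$ congruent to~$\pm 1$ modulo ${1 - \zeta}$.
\end{coro}

\begin{proof}
  A cyclotomic unit has the form ${\pm \zeta^k \prod_a (1 - \zeta^a)^{x_a}}$, where ${x = \sum_a x_a [a]}$ is in the augmentation ideal~$I$ of~$\Z[(\Z / p\Z)^{\times}]$.
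  It is congruent to~$\pm \prod_a a^{x_a}$ modulo ${1 - \zeta}$.
  Suppose that ${\prod_a a^{x_a} = \pm 1}$ in~$\Z / p\Z$.
  Adding ${[-1] - [1]}$ to~$x$ multiplies the unit by~$- \zeta^{-1}$, so we can assume that ${\prod_a a^{x_a} = 1}$.
  This says that~$x$ is in~$I^2$, since ${[a] - [1] \mapsto a}$ identifies~$I / I^2$ with~$(\Z / p\Z)^{\times}$.
  Reduction modulo~$p$ maps~$I_p^2$ onto~$I^2$, so the first assertion follows from Proposition~\ref{p:lifting} and~\eqref{eq:value}.

  Under the class number hypothesis, every unit of~$\Z[\zeta]$ is cyclotomic \cite[Proposition~1.5 and Theorem~8.2]{Was97}.
  Moreover, every~$u$ in~$\cH^{\times}$ satisfies ${u(\zeta) \equiv u(1) = \pm 1}$ modulo ${1 - \zeta}$.
  This gives the second assertion.
\end{proof}

\section{Logarithms of units}
\label{s:finite-index}

This section is devoted to Theorem~\ref{t:finite-index} and Corollary~\ref{c:values}.
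We bound the rank of the image of~$U$ from below in Section~\ref{ss:span}, and compare it with the rank of~$B_f^+$ in Section~\ref{ss:proof-finite-index}.

\subsection{The span of the logarithms}
\label{ss:span}
Fix ${n \ge 2}$ and let~$\cA$ be the space of functions ${\mu_N \to \C}$.
A function~$\varphi$ has \emph{parity~$j$} if ${\varphi(\zeta^{-1}) = (-1)^j \varphi(\zeta)}$ for all~$\zeta$.
For a divisor~$d$ of~$N$, let~$\mu_d^*$ be the set of roots of unity of order~$d$.
These sets are the orbits of~$G_n$ on~$\mu_N$.
For~$u$ in~$U$ and ${0 \le j < n}$, define~$\lambda_j(u)$ in~$\cA$ by
\begin{equation}
  \label{eq:lambda}
  \lambda_0(u)(\zeta) \coloneqq \log |u(\zeta)|,
  \qquad
  \lambda_j(u)(\zeta) \coloneqq \frac{d^j}{dh^j} \log \frac{u(\zeta e^h)}{u(\zeta)} \bigg|_{h = 0}
  \quad (j \ge 1).
\end{equation}
The map ${\lambda \coloneqq (\lambda_0, \ldots, \lambda_{n - 1})}$ is a homomorphism from~$U$ to~$\cA^n$.

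\begin{proposition}
  \label{p:span}
  The complex span of~$\lambda(U)$ contains a subspace of the form ${W_0 \oplus \cdots \oplus W_{n - 1}}$ with the following properties.
  \begin{enumerate}
  \item
    $W_0$ contains every even function whose sum over each~$\mu_d^*$ is zero.
  \item
    For each divisor~$d$ of~$N$, every odd function on~$\mu_d^*$ is the restriction of an element of~$W_1$.
  \item
    For ${2 \le j < n}$, the space~$W_j$ contains every function of parity~$j$.
  \end{enumerate}
\end{proposition}

The proof uses an algebra structure on~$\cA$.
The functions ${\zeta \mapsto \zeta^c}$, for~$c$ in~$\Z / N\Z$, form a basis of~$\cA$.
Write~$[c]$ for these functions and define a commutative product on~$\cA$ by ${[c][c'] \coloneqq [cc']}$.
Then~$\cA$ contains the group algebra~$\C[G_n]$, and ${([c] \varphi)(\zeta) = \varphi(\zeta^c)}$ for every~$\varphi$ in~$\cA$.

For ${j \ge 1}$, regard the function~$L_j$ of~\eqref{eq:Lj} as an element of~$\cA$.
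Define~$L_0$ by ${L_0(1) \coloneqq 0}$ and ${L_0(\xi) \coloneqq \log |1 - \xi|}$ for ${\xi \neq 1}$.
For a character~$\psi$ of~$G_n$, consider the idempotent
\begin{displaymath}
  \varepsilon_{\psi} \coloneqq \frac{1}{\# G_n} \sum_{a \in G_n} \overline{\psi(a)} \, [a].
\end{displaymath}

\begin{lemma}
  \label{l:L-values}
  The element~$\varepsilon_{\psi} L_j$ is invertible in the algebra~$\varepsilon_{\psi} \cA$ in each of the following cases:
  \begin{enumerate}
  \item
    \label{i:L0}
    ${j = 0}$, and~$\psi$ is even and nontrivial;
  \item
    \label{i:Lj}
    ${j \ge 2}$ and ${\psi(-1) = (-1)^j}$.
  \end{enumerate}
  Moreover, for each divisor~$d$ of~$N$, every odd function on~$\mu_d^*$ is the restriction of an element of~$\cA L_1$.
\end{lemma}

\begin{proof}
  The $\cA$-valued series ${Z(s) \coloneqq \sum_{t \ge 1} t^{-s} [t]}$ extends meromorphically to~$\C$.
  Its value at ${\xi = 1}$ is the Riemann zeta function.
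  Its value at ${\xi \neq 1}$ is the periodic zeta function~$\sum_t t^{-s} \xi^t$, which is entire.
  At ${s = 1 - j}$, with ${j \ge 0}$, the latter equals the $j$th derivative of ${- \log(1 - \xi e^h)}$ at ${h = 0}$.
  Also, for ${j \ge 2}$ the number~$j L_j(1)$ is the $j$th Bernoulli number, and ${L_1(1) = 0}$.
  Hence
  \begin{equation}
    \label{eq:zeta}
    L_1 = - Z(0) - \tfrac{1}{2} [0]
    \quad \text{and} \quad
    L_j = - Z(1 - j) \text{ for } j \ge 2.
  \end{equation}
  If~$\psi$ is even and nontrivial, then the function~$\varepsilon_{\psi} Z(s)$ on~$\mu_N$ is even and vanishes at ${\xi = 1}$.
  It is therefore holomorphic in~$s$, and
  \begin{equation}
    \label{eq:zeta-one}
    \varepsilon_{\psi} L_0 = - (\varepsilon_{\psi} Z)(1).
  \end{equation}

  An element of a finite dimensional commutative $\C$-algebra is invertible if no homomorphism onto~$\C$ vanishes on it.
  A homomorphism from~$\varepsilon_{\psi} \cA$ onto~$\C$ is given by a multiplicative map ${\chi \colon \Z / N\Z \to \C}$ that extends~$\psi$.
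  Decompose~$\Z / N\Z$ as a product of rings of prime power order.
  On each factor, $\chi$ is either identically~$1$ or zero on all nonunits, according to its value at~$0$.
  So~$\chi$ is a Dirichlet character modulo a divisor~$m$ of~$N$, and it maps~$\varepsilon_{\psi} Z(s)$ to
  \begin{displaymath}
    L(s, \chi) = L(s, \chi^*) \prod_{p \mid m} \big( 1 - \chi^*(p) p^{-s} \big),
  \end{displaymath}
  where~$\chi^*$ is the associated primitive character.
  At ${s = 1 - j}$ with ${j \neq 1}$, none of the factors in the product over~$p$ vanishes.
  In case~\ref{i:L0} the character~$\chi^*$ is nontrivial, so~$L(1, \chi^*)$ is finite and nonzero.
  In case~\ref{i:Lj} we have ${\chi^*(-1) = (-1)^j}$, so ${L(1 - j, \chi^*) \neq 0}$ by the functional equation.
  With~\eqref{eq:zeta} and~\eqref{eq:zeta-one}, this proves the first assertion.

  For the last assertion, write ${\zeta_t \coloneqq \exp(2 \pi i / t)}$.
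  The restrictions to~$\mu_d^*$ of the elements of~$\cA L_1$ form a subrepresentation of the regular representation of~$(\Z / d\Z)^{\times}$.
  So it is enough to check that every odd character~$\chi$ modulo~$d$ occurs in it.
  Let~$d'$ be the conductor of~$\chi$, and let~$\tau$ be the Gauss sum of~$\overline{\chi^*}$.
  By~\eqref{eq:zeta},
  \begin{displaymath}
    \sum_{a \in (\Z / d\Z)^{\times}} \overline{\chi(a)} \, \big( [d / d'] L_1 \big)(\zeta_d^a)
    =
    \sum_{a \in (\Z / d\Z)^{\times}} \overline{\chi(a)} \, L_1(\zeta_{d'}^a)
    =
    - \frac{\# \mu_d^*}{\# \mu_{d'}^*} \, \tau \, L(0, \chi^*).
  \end{displaymath}
  This is nonzero because~$\chi^*$ is odd and primitive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:span}]
  For each integer ${c \ge 1}$, the substitution ${q \mapsto q^c}$ induces an endomorphism of every~$R_m$, and hence of~$\cH$.
  It maps~$U$ into itself.
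  Let~$\nu$ be in~$I_n^2$, write ${M_n(\nu) = (x_0, \ldots, x_{n - 1})}$, and let~$u$ in~$U$ be a lift of~$\theta(\nu)$ given by Proposition~\ref{p:lifting}.
  By~\eqref{eq:expansion} and~\eqref{eq:value},
  \begin{equation}
    \label{eq:lambda-lift}
    \lambda \big( u(q^c) \big) = \big( c^j \, [c] \, x_j L_j \big)_{j = 0}^{n - 1}.
  \end{equation}

  As~$a$ runs through the positive integers in a residue class, the vectors $(1, a, \ldots, a^{n - 1})$ span~$\C^n$.
  So~$M_n$ extends to a surjection from ${\Lambda_n \otimes \C}$ onto~$\C[G_n]^n$.
  It maps ${I_n \otimes \C}$ onto the ideal~$\fa$ of those $(x_0, \ldots, x_{n - 1})$ for which~$x_0$ is in the augmentation ideal~$\fa_0$ of~$\C[G_n]$.
  The algebra~$\C[G_n]^n$ is a product of copies of~$\C$, so ${\fa^2 = \fa}$.
  Thus~$M_n(I_n^2)$ spans~$\fa$.

  It follows that the span of~$\lambda(U)$ contains the right side of~\eqref{eq:lambda-lift} for every~$c$ and every $(x_0, \ldots, x_{n - 1})$ in~$\fa$.
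  Taking tuples with a single nonzero coordinate, we see that it contains the direct sum of the spaces
  \begin{displaymath}
    W_0 \coloneqq \cA \, \fa_0 L_0
    \quad \text{and} \quad
    W_j \coloneqq \cA L_j \quad (1 \le j < n).
  \end{displaymath}
  The functions of parity~$j$ form the sum of the spaces~$\varepsilon_{\psi} \cA$ with ${\psi(-1) = (-1)^j}$.
  The even functions with sum zero over each~$\mu_d^*$ form the sum of those with~$\psi$ even and nontrivial, and for such~$\psi$ the idempotent~$\varepsilon_{\psi}$ is in~$\fa_0$.
  So the three properties follow from Lemma~\ref{l:L-values}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:finite-index} and Corollary~\ref{c:values}}
\label{ss:proof-finite-index}
Let~$f$ be a cyclotomic product, and choose ${n \ge 2}$ so that~$f$ divides ${(q^N - 1)^n}$.
For ${0 \le j < n}$, let~$X_j$ be the set of zeros of~$f$ of multiplicity greater than~$j$.
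For a unit~$u$ of~$B_f$, formula~\eqref{eq:lambda} defines~$\lambda_j(u)$ as a function on~$X_j$.
Let~$V_0$ be the space of even complex functions on~$X_0$ with sum zero over each~$\mu_d^*$ contained in~$X_0$.
For ${j \ge 1}$, let~$V_j$ be the space of complex functions of parity~$j$ on~$X_j$.

\begin{lemma}
  \label{l:rank}
  The group~$B_f^{\times}$ is finitely generated, and ${\rank B_f^+ \le \sum_{j = 0}^{n - 1} \dim V_j}$.
  If~$f$ has no repeated factor, then ${\rank B_f^{\times} \le \dim V_0}$.
\end{lemma}

\begin{proof}
  By Dirichlet's unit theorem, the group ${\prod_{\Phi_d \mid f} \Z[\zeta_d]^{\times}}$ is finitely generated of rank~$\dim V_0$.
  The kernel of the map from~$B_f^{\times}$ to this group is ${1 + J}$, where~$J$ is the nilradical of~$B_f$.
  It is finitely generated, since it has a finite filtration with quotients~$J^t / J^{t + 1}$.
  It is trivial if~$f$ has no repeated factor.

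  For ${1 \le j \le n}$, let~$K_j$ be the group of those~$u$ in ${B_f^+ \cap (1 + J)}$ with ${\lambda_t(u) = 0}$ for ${1 \le t < j}$.
  Then~$B_f^+ / K_1$ has rank at most~$\dim V_0$, and~$K_n$ is trivial.
  The map~$\lambda_j$ embeds~$K_j / K_{j + 1}$ in the $\Q$-vector space of Galois equivariant functions ${X_j \to \Q(\zeta_N)}$ of parity~$j$.
  Each orbit~$\mu_d^*$ in~$X_j$ contributes to this space the $(-1)^j$-eigenspace of complex conjugation on~$\Q(\zeta_d)$.
  The dimension of that eigenspace over~$\Q$ equals the dimension of the space of complex functions of parity~$j$ on~$\mu_d^*$.
  So~$K_j / K_{j + 1}$ has rank at most~$\dim V_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite-index}]
  Let~$U_f$ be the image of~$U$ in~$B_f^+$.
  Our hypothesis on~$f$ says that~$X_1$ is empty or equal to a single~$\mu_d^*$.
  By Proposition~\ref{p:span}, for every~$j$ the restriction of~$W_j$ to~$X_j$ contains~$V_j$.
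  So the span of~$\lambda(U_f)$ contains ${V_0 \oplus \cdots \oplus V_{n - 1}}$, and therefore
  \begin{equation}
    \label{eq:rank}
    \rank U_f \ge \sum_{j = 0}^{n - 1} \dim V_j.
  \end{equation}
  The theorem now follows from Lemma~\ref{l:rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:values}]
  For item~$(i)$, take ${f = q^d - 1}$ or ${f = \Phi_d}$ and compare~\eqref{eq:rank} with the last assertion of Lemma~\ref{l:rank}.

  For item~$(ii)$, take ${f = (q - 1)^{2k + 1}}$.
  For~$u$ in~$U$, the series~$\log u(e^h)$ is even, has rational coefficients and has no constant term.
  Its coefficients of $h^2$, \ldots, $h^{2k}$ define an embedding of~$U_f$ in~$\Q^k$.
  By~\eqref{eq:rank} the image has rank~$k$, so it contains~$M \Z^k$ for some ${M \ge 1}$.
\end{proof}

\section{Proof of Theorems~\ref{t:structure} and~\ref{t:reciprocity}}
\label{s:proofs}

Both proofs compare a Taylor coefficient of a unit with its values at roots of unity of order divisible by a varying prime number.

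\subsection{Proof of Theorem~\ref{t:structure} and of the Main Theorem}
\label{ss:proof-structure}
We need two lemmas.

\begin{lemma}
  \label{l:symmetric}
  If a unit~$u$ of~$\cH$ satisfies ${u(1) = 1}$ and ${u'(1) = 0}$, then ${\overline{u} = u}$.
\end{lemma}

\begin{proof}
  Put ${v \coloneqq \overline{u} / u}$.
  Its Taylor series at~$1$ has the form ${1 + \sum_{t \ge 2} c_t (q - 1)^t}$, with integer coefficients.
  Let~$\zeta$ be a root of unity of odd prime order~$p$, and let ${j \ge 1}$.
  Representing~$v$ by a polynomial modulo ${(q - 1)^{j + 1} \Phi_p}$, we get
  \begin{equation}
    \label{eq:taylor}
    v(\zeta) \equiv 1 + \sum_{t = 2}^{j} c_t (\zeta - 1)^t \mod (\zeta - 1)^{j + 1}.
  \end{equation}
  All the conjugates of the algebraic integer~$v(\zeta)$ have absolute value~$1$.
  By Kronecker's theorem, $v(\zeta)$ is a root of unity, and hence of the form~$\pm \zeta^m$.
  By~\eqref{eq:taylor} it is congruent to~$1$ modulo~$(\zeta - 1)^2$, which forces ${v(\zeta) = 1}$.

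  If some~$c_j$ were nonzero, then~\eqref{eq:taylor} for the least such~$j$ would show that~$c_j$ is divisible by every odd prime number.
  So the Taylor series of~$v$ at~$1$ is equal to~$1$.
  The Taylor expansion ${\cH \to \Z[[q - 1]]}$ is injective \cite[Section~4]{Hab04}, and we conclude that ${v = 1}$.
\end{proof}

\begin{lemma}
  \label{l:torsion-free}
  For every ${n \ge 2}$, the image~$U_n$ of~$U$ in~$R_n^{\times}$ is a free abelian group of finite rank.
\end{lemma}

\begin{proof}
  The group~$U_n$ is finitely generated by Lemma~\ref{l:rank}.
  Let~$u$ be an element of finite order.
  Then its Taylor expansion at each point of~$\mu_N$ is constant, and in particular ${u'(1) = 0}$.
  By a theorem of Higman~\cite{Hig40}, the units of finite order of ${\Z[q]/(q^N - 1)}$ are the elements~$\pm q^c$.
  Since ${u(1) = 1}$, we can write ${u = q^c + (q^N - 1) Q}$ with~$Q$ in~$\Z[q]$.
  Differentiating at~$1$ gives ${c + N Q(1) = 0}$, so~$N$ divides~$c$.
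  Thus~$u$ takes the value~$1$ at every point of~$\mu_N$, and ${u = 1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
  Every unit~$u$ satisfies ${u(1) = \pm 1}$.
  So, after multiplying by a suitable~$\pm q^k$, we have ${u(1) = 1}$ and ${u'(1) = 0}$, and then~$u$ is in~$U$ by Lemma~\ref{l:symmetric}.
  The only element of~$U$ of the form~$\pm q^k$ is~$1$.
  This proves the first assertion.

  Membership in~$U$ can be tested in the quotients~$R_n$, so~$U$ is the inverse limit of the groups~$U_n$.
  By Lemma~\ref{l:torsion-free}, the surjections ${U_{n + 1} \to U_n}$ split and their kernels are free of finite rank.
  Hence~$U$ is isomorphic to the product of~$U_2$ and all these kernels.
  The rank of~$U_n$ tends to infinity by Corollary~\ref{c:values}, so this product is isomorphic to~$\Z^{\N}$.
\end{proof}

The Main Theorem follows from Theorem~\ref{t:structure} and Corollary~\ref{c:example}.

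\subsection{Proof of Theorem~\ref{t:reciprocity}}
\label{ss:proof-reciprocity}
We use the following explicit reciprocity law of Hasse~\cite{Has30}.
Let~$\zeta$ be a root of unity of odd prime order~$p$, and let~$F$ be a number field containing~$\zeta$.
If~$\alpha$ and~$\beta$ are coprime integers of~$F$ with ${\alpha \equiv 1}$ modulo~$p$ and ${\beta \equiv 1}$ modulo ${1 - \zeta}$, then their $p$th power residue symbols satisfy
\begin{equation}
  \label{eq:Hasse}
  \left( \frac{\alpha}{\beta} \right) \left( \frac{\beta}{\alpha} \right)^{-1} = \zeta^T,
  \quad \text{where} \quad
  T \coloneqq \Tr_{F / \Q} \left( \frac{\alpha - 1}{p} \cdot \frac{\beta - 1}{1 - \zeta} \right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:reciprocity}]
  The map~$\kappa$ is a homomorphism that vanishes on~$\pm q^k$.
  By Theorem~\ref{t:structure}, we can assume that~$u$ is in~$U$.
  For every root of unity~$\xi$, the complex conjugate of~$\partial u(\xi)$ is then ${\partial u(\xi^{-1}) = - \partial u(\xi)}$.
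  So~$\kappa(u)$ is purely imaginary.

  Let ${p \neq 2, 5}$ be a prime number, let~$\zeta$ be a root of unity of order~$p$, and put ${F \coloneqq \Q(i, \zeta)}$.
  Choose polynomials~$P$ and~$Q$ in~$\Z[q]$ that represent~$u$ and~$u^{-1}$ modulo ${(q^{20p} - 1)^2}$, and put
  \begin{displaymath}
    w(q) \coloneqq Q(i q)^5 \prod_{\eta^5 = 1} P(i \eta q).
  \end{displaymath}
  This polynomial has coefficients in~$\Z[i]$.
  Its values~$w(1)$ and~$w(\zeta)$ are algebraic units, and ${w'(1) / w(1) = \kappa(u)}$.
  In particular, $w(1)$ is a fourth root of unity and ${\kappa(u) = i m}$ for some integer~$m$.
  Every fifth root of unity is congruent to~$1$ modulo the primes above~$5$, and ${P(i \zeta) Q(i \zeta) = 1}$.
  Hence~$w(\zeta)$ is congruent to~$1$ modulo every prime of~$F$ above~$5$.

  Put
  \begin{displaymath}
    \alpha \coloneqq (2 + i)^{p^2 - 1}
    \quad \text{and} \quad
    \beta \coloneqq w(\zeta)^{p^2 - 1}.
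  \end{displaymath}
  Then ${\alpha = 1 + p a}$ with~$a$ in~$\Z[i]$.
  Expanding~$w$ at~$1$ and using that~$4$ divides ${p^2 - 1}$, we find
  \begin{displaymath}
    \beta \equiv 1 + \kappa(u) (1 - \zeta) \mod (1 - \zeta)^2.
  \end{displaymath}
  The first symbol in~\eqref{eq:Hasse} is trivial because~$\beta$ is a unit.
  The second is trivial because~$\beta$ is congruent to~$1$ modulo every prime dividing~$\alpha$.
  So~$p$ divides~$T$.
  Every prime of~$F$ above~$p$ divides ${1 - \zeta}$, so the trace of an integral multiple of ${1 - \zeta}$ is divisible by~$p$.
  Therefore
  \begin{displaymath}
    0 \equiv T \equiv (p - 1) \Tr_{\Q(i) / \Q}(a \cdot i m) = - 2 (p - 1) \, m \Im(a) \mod p.
  \end{displaymath}
  If~$p$ is non-Wieferich, then it does not divide~$\Im(a)$, and so it divides~$m$.
  This proves the first assertion.

  Suppose now that there are infinitely many non-Wieferich primes.
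  Then~$\kappa$ vanishes on~$\cH^{\times}$.
  For ${f = (\Phi_4 \Phi_{20})^2}$, formula~\eqref{eq:defect} also defines a homomorphism ${\kappa \colon B_f^+ \to \C}$, and it remains to show that this homomorphism is nonzero.
  Choose a multiple~$x$ of~$\Phi_4 \Phi_{20}^2$ in~$\Z[q]$ such that~$x'(i)$ is a positive integer~$M$.
  Then ${x^2 = 0}$ in~$B_f$, and ${x(\pm i e^h) \equiv \pm i M h}$ modulo~$h^2$.
  So~$x$ is fixed by the involution of~$B_f$, and ${1 + x}$ is in~$B_f^+$.
  Finally, ${\kappa(1 + x) = - 4 i M \neq 0}$.
\end{proof}

\end{document}
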